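\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newcommand{\pgph}{\par\medskip\noindent\refstepcounter{Thm}\textbf{\theThm.}\ }
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\Ca}{\mathcal C^{\mathbf 2}}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\Jp}{\mathcal J^{\pitchfork}}
\newcommand{\Ll}{\mathsf L}
\newcommand{\Rr}{\mathsf R}
\newcommand{\Map}{\text{-}\mathbf{Map}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Simplifying the algebraic small object argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
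Garner proved that a small category of arrows in a cocomplete category with presentable
or bounded objects generates a natural weak factorisation system which is both free and
algebraically-free. We give a short, self-contained proof. We run Quillen's small object
argument, and after each step identify whatever no map equipped with liftings can tell
apart. This yields the free factorisations under either smallness hypothesis, with no
appeal to a convergence theorem. The rest follows from their universal property.
\end{abstract}

\section{Introduction}

Quillen's \emph{small object argument} \cite{Q} factorises a map by attaching a cell for
each of its lifting problems, and repeating until every problem has a solution. Garner
\cite{G} refined it so that the outcome has a universal property. His theorem starts from
a small category $\J$ of arrows and produces a \emph{natural weak factorisation system}
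(n.w.f.s.) in the sense of Grandis and Tholen \cite{GT}. This system is freely generated
by $\J$, and its right maps are the maps equipped with coherent liftings against $\J$.

The proof in \cite{G} has an algebraic part, which exhibits n.w.f.s.'s as bialgebras in a
two-fold monoidal category, and a transfinite part, which rests on Kelly's theory of free
monads \cite{K}. The algebraic part has since been streamlined by Riehl \cite{R}, Bourke
and Garner \cite{BG}, and Bourke \cite{B2}. The transfinite part has been reworked several
times \cite{B1,CS,BBS,vdB}, always on the same plan: one encodes liftings by a pointed
endofunctor, builds its free algebra sequence, and proves that the sequence converges.
Convergence is most delicate under the hypothesis which covers topological spaces. That
hypothesis concerns chains of subobjects, and the free algebra sequence need not be one.

In this paper we follow a different plan. Suppose that $f$ is the map to be factorised.
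Each stage of Quillen's construction maps canonically to the domain of every map under $f$
which is equipped with liftings. We keep track of these comparison maps, and after each
step we factor out what they cannot detect. A filler is then determined by its images
under the comparison maps, so it inherits every equation that those images satisfy. Thus
the fillers are well defined and coherent without our having imposed either condition. In
the topological case the same quotient makes the stages a chain of subobjects, so that the
smallness hypothesis applies as it stands.

Sections \ref{S:nwfs} and \ref{S:free} give the definitions. Section \ref{S:construct}
states the theorem and carries out the construction just described, and Section
\ref{S:system} completes the proof. We use only elementary facts about colimits,
adjunctions and strong factorisation systems. Section \ref{S:compare} compares the
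argument with earlier ones and records what it borrows, and Section \ref{S:app} gives two
variants.

\section{Natural weak factorisation systems}\label{S:nwfs}

In this section we write out the definitions of \cite{GT,G} as equations. Throughout, $\C$
is a locally small category, smallness refers to a fixed universe, and we assume the axiom
of choice. A \emph{square} $(u,v)\colon f\to g$ is a morphism of the arrow category $\Ca$,
so that $gu=vf$.

\pgph A \emph{functorial factorisation} writes each $f\colon X\to Y$ as
\[
  X\xrightarrow{\ Lf\ }Kf\xrightarrow{\ Rf\ }Y,
\]
where $K\colon\Ca\to\C$ is a functor, and $K(u,v)\cdot Lf=Lg\cdot u$ and
$Rg\cdot K(u,v)=v\cdot Rf$ for each square $(u,v)\colon f\to g$. Thus $L$ and $R$ are
endofunctors of $\Ca$.

\begin{Defn}
A \emph{n.w.f.s.}\ $(\Ll,\Rr)$ is a functorial factorisation together with a monad
structure on $R$, having unit $(Lf,1)$ and multiplication $(\pi_f,1)$, and maps
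$\sigma_f\colon Kf\to KLf$ such that $\sigma_f\cdot Lf=LLf$ and
\begin{align}
  \sigma_g\,K(u,v)&=K(u,K(u,v))\,\sigma_f
      \qquad\text{for }(u,v)\colon f\to g,\label{nat}\\
  1&=RLf\cdot\sigma_f,\label{cu1}\\
  1&=K(1,Rf)\,\sigma_f,\label{cu2}\\
  \sigma_{Lf}\,\sigma_f&=K(1,\sigma_f)\,\sigma_f,\label{coass}\\
  \sigma_f\,\pi_f&=\pi_{Lf}\,K(\sigma_f,\pi_f)\,\sigma_{Rf}.\label{dist}
\end{align}
\end{Defn}

Equations \eqref{nat}--\eqref{coass} say that $L$ is a comonad with counit $(1,Rf)$ and
comultiplication $(1,\sigma_f)$. By \eqref{cu1} and the unit law $\pi_f\cdot LRf=1$, the
pair $(\sigma_f,\pi_f)$ is a square $LRf\to RLf$. Equation \eqref{dist} says that these
squares form a distributive law, as required in \cite{G}. Indeed, the unit and counit
axioms for such a law follow from the monad and comonad laws. Each of the other two axioms
has \eqref{dist} as one component, and associativity or coassociativity as the other.

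\pgph An \emph{$\Ll$-map} is a coalgebra for the comonad. It consists of $f\colon X\to Y$
and $s\colon Y\to Kf$ such that
\begin{equation}\label{coalg}
  sf=Lf,\qquad Rf\cdot s=1,\qquad \sigma_f\,s=K(1,s)\,s.
\end{equation}
A morphism $(f,s)\to(f',s')$ is a square $(a,b)$ with $K(a,b)\,s=s'b$. Dually, an
\emph{$\Rr$-map} is an algebra for the monad, given by $g\colon C\to D$ and a structure
map $p\colon Kg\to C$. We obtain categories $\Ll\Map$ and $\Rr\Map$ over $\Ca$.

\pgph A \emph{morphism of n.w.f.s.'s} $(\Ll,\Rr)\to(\Ll',\Rr')$ is a family of maps
$\theta_f\colon Kf\to K'f$ with $\theta_f\cdot Lf=L'f$ and $R'f\cdot\theta_f=Rf$ which is
natural and respects the monads and the comonads:
\begin{align}
  \theta_g\,K(u,v)&=K'(u,v)\,\theta_f,\label{m1}\\
  \theta_f\,\pi_f&=\pi'_f\,\theta_{R'f}\,K(\theta_f,1),\label{m2}\\
  \sigma'_f\,\theta_f&=\theta_{L'f}\,K(1,\theta_f)\,\sigma_f.\label{m3}
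\end{align}

\section{Free and algebraically-free systems}\label{S:free}

\pgph Fix a functor $\J\to\Ca$. We write $j\colon A_j\to B_j$ for the image of an object
$j\in\J$. From now on, an \emph{algebra} means a map $g\colon C\to D$ equipped with a
filler
\[
  \phi_g(j,h,k)\colon B_j\to C,\qquad
  \phi_g(j,h,k)\,j=h,\qquad g\,\phi_g(j,h,k)=k,
\]
for each $j\in\J$ and each square $(h,k)\colon j\to g$. The fillers must be
\emph{coherent}: if $(a,b)\colon j'\to j$ is the image of a morphism of $\J$, then
\begin{equation}\label{coh}
  \phi_g(j,h,k)\,b=\phi_g(j',ha,kb).
\end{equation}
A square $(a,b)\colon g\to g'$ between algebras is a \emph{homomorphism} if always
\[
  a\,\phi_g(j,h,k)=\phi_{g'}(j,ah,bk).
\]
We then also say that $a\colon g\to g'$ is a homomorphism \emph{over $b$}, and we omit
``over $b$'' when $b$ is an identity. Algebras and homomorphisms form the category $\Jp$.

Each identity map is an algebra, with $\phi(j,h,k)=k$. Every square from an algebra to an
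identity map is a homomorphism.

\pgph Let $(\Ll,\Rr)$ be a n.w.f.s.\ and let $F\colon\J\to\Ll\Map$ be a functor over
$\Ca$, say $Fj=(j,s_j)$. Each $\Rr$-map $(g,p)$ becomes an algebra with fillers
\[
  \phi_g(j,h,k)=p\,K(h,k)\,s_j,
\]
and this defines a functor $F^*\colon\Rr\Map\to\Jp$ over $\Ca$.

\begin{Defn}[\cite{G}]
Let $\eta\colon\J\to\Ll\Map$ be a functor over $\Ca$, with $\eta j=(j,s_j)$. It exhibits
$(\Ll,\Rr)$ as \emph{algebraically-free} on $\J$ if $\eta^*$ is an isomorphism of
categories. It exhibits $(\Ll,\Rr)$ as \emph{free} on $\J$ if, for every n.w.f.s.\
$(\Ll',\Rr')$ and every $F\colon\J\to\Ll'\Map$ over $\Ca$, with $Fj=(j,s'_j)$, exactly one
morphism $\theta\colon(\Ll,\Rr)\to(\Ll',\Rr')$ satisfies $\theta_js_j=s'_j$ for all $j$.
\end{Defn}

\section{Constructing free algebras}\label{S:construct}

\pgph The two smallness hypotheses of \cite{G} are as follows.
\begin{itemize}
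\item[$(*)$] For each $A\in\C$ there is a regular cardinal $\kappa$ such that $\C(A,-)$
preserves $\kappa$-filtered colimits.
\item[$(\dagger)$] $\C$ has a strong (that is, orthogonal) factorisation system $(\E,\M)$
in which $\E$-maps are epic, $\M$-maps are monic, and each object has only a set of
$\E$-quotients up to isomorphism. For each $A\in\C$ there is a regular cardinal $\kappa$
such that $\C(A,-)$ sends $\kappa$-filtered unions of $\M$-subobjects to unions of sets.
\end{itemize}

\begin{Thm}[{Garner \cite[Theorem 4.4]{G}}]\label{main}
Suppose that $\C$ is cocomplete and satisfies $(*)$ or $(\dagger)$. For every small
category $\J$ over $\Ca$ there is a n.w.f.s.\ on $\C$ which is both free and
algebraically-free on $\J$.
\end{Thm}

We assume these hypotheses from now on. As $\J$ is small, we may fix one infinite regular
$\kappa$ which serves for all the objects $A_j$. In this section we also fix a map
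$f\colon X\to Y$ and construct the free algebra on it.

\pgph A \emph{test} $t=(g,u,v)$ is an algebra $g\colon C\to D$ together with a square
$(u,v)\colon f\to g$. A morphism of tests is a homomorphism under $f$. The free algebra on
$f$ is, by definition, the initial test.

A \emph{cone} is an object $Z$ of $\C$ with a \emph{leg} $e_t\colon Z\to C$ for each test
$t$, such that $ae_t=e_{t'}$ for each morphism of tests $(a,b)\colon t\to t'$. For
example, $X$ is a cone with legs $u$. A map of cones is a map of $\C$ commuting with the
legs. Small colimits of cones exist and are formed in $\C$, the legs being induced by the
universal property.

The leg of a cone $Z$ at the test $t_0=(1_Y,f,1_Y)$ is a map $r\colon Z\to Y$; for the
cone $X$ it is $f$. Given any test $t=(g,u,v)$, the squares $(g,1)$ and $(v,v)$ are
morphisms from $t$ and from $t_0$ to the test $(1_D,vf,v)$. Hence
\begin{equation}\label{leg}
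  g\,e_t=v\,r.
\end{equation}

\pgph \emph{Attaching cells.} Let $Z$ be a cone, $j\in\J$, and $(h,k)\colon j\to r$ a
square. By \eqref{leg}, each test gives a square $(e_th,vk)\colon j\to g$. Make $A_j$ a
cone with legs $e_th$, and $B_j$ a cone with legs $\phi_g(j,e_th,vk)$; the latter are
compatible because homomorphisms preserve fillers. Then $h$ and $j$ are maps of cones. So
Quillen's pushout $Z^+$ of
\[
  Z\longleftarrow\coprod_{(j,h,k)}A_j\longrightarrow\coprod_{(j,h,k)}B_j
\]
is a cone. It comes with a map of cones $Z\to Z^+$, and for each $(j,h,k)$ a map of cones
$B_j\to Z^+$, which we call the \emph{cell} of $(j,h,k)$.

\pgph \emph{Taking a quotient.} Call two maps $x,x'\colon W\to Z$ of $\C$ into a cone
\emph{indistinguishable} if $e_tx=e_tx'$ for every test $t$. Composition with a map of
cones preserves and reflects this relation. The coequaliser of an indistinguishable pair
is a map of cones, since all the legs descend to it.

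\begin{Lem}\label{quot}
Every cone $Z$ admits a map of cones $q\colon Z\to\overline Z$ which is epic in $\C$ and
coequalises every indistinguishable pair $B_j\rightrightarrows Z$ with $j\in\J$. In case
$(\dagger)$, we may also arrange that every map of cones out of $\overline Z$ lies in $\M$.
\end{Lem}

\begin{proof}
In case $(*)$, let $q$ be the joint coequaliser of these pairs; there is only a set of them.

In case $(\dagger)$, let $q$ be the wide pushout of all maps of cones out of $Z$ which lie
in $\E$; up to isomorphism there is only a set of them. Then $q\in\E$. Let $w$ be a map of
cones out of $\overline Z$, and write $w=md$ with $d\in\E$ and $m\in\M$. Restricting legs
along $m$ makes $dq$ a map of cones, and it lies in $\E$. So $q=ndq$ for some $n$, whence
$nd=1$. Thus the epimorphism $d$ is invertible, and $w\in\M$. In particular, if $x,x'$ are
indistinguishable maps into $Z$, then the coequaliser of $qx$ and $qx'$ is monic, so that
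$qx=qx'$.
\end{proof}

\begin{Prop}\label{freealg}
There is an initial test, and it has the form $(r,l,1_Y)$.
\end{Prop}

\begin{proof}
Define a chain of cones $(Z_\alpha)_{\alpha\leqslant\kappa}$ by
\[
  Z_0=X,\qquad Z_{\alpha+1}=\overline{Z_\alpha^{\,+}},\qquad
  Z_\alpha=\colim_{\beta<\alpha}Z_\beta\quad\text{at limit ordinals.}
\]
Put $Z=Z_\kappa$. Write $e_t$ for its legs, $r=e_{t_0}$, and $i_\alpha\colon Z_\alpha\to Z$
for the maps of the chain. Call a map into $Z$ \emph{early} if it factors through some
$i_\alpha$ with $\alpha<\kappa$.

\smallskip
(i) \emph{Every map $A_j\to Z$ is early.} In case $(*)$ this holds by the choice of
$\kappa$. In case $(\dagger)$, the maps $i_{\alpha+1}$ form a $\kappa$-filtered chain of
$\M$-subobjects by Lemma \ref{quot}. Since $Z$ is their colimit, a monomorphism through
which they all factor has a section, and so is invertible. Thus their union is $Z$, and
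again the choice of $\kappa$ applies.

\smallskip
(ii) \emph{Indistinguishable early maps $B_j\rightrightarrows Z$ are equal.} They factor
through a common $Z_\alpha$ with $\alpha<\kappa$. They are indistinguishable there, hence
in $Z_\alpha^+$, and so they become equal in $Z_{\alpha+1}$.

\smallskip
(iii) \emph{The map $r$ is an algebra.} Let $(h,k)\colon j\to r$ be a square. We claim that
there is a unique early map $\phi_r(j,h,k)\colon B_j\to Z$ such that
\begin{equation}\label{char}
  e_t\,\phi_r(j,h,k)=\phi_g(j,e_th,vk)\qquad\text{for every test }t=(g,u,v).
\end{equation}
Uniqueness is (ii). For existence, use (i) to write $h=i_\alpha h'$ with $\alpha<\kappa$,
and compose the cell of $(j,h',k)$ with $Z_\alpha^+\to Z$. This map restricts along $j$ to
$h$, and its composite with $r$ is $k$ by \eqref{char} at $t_0$, so it is a filler. The two
sides of \eqref{coh} for $r$ are early. By \eqref{char} and the coherence of each $\phi_g$
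they are indistinguishable, and so they are equal.

\smallskip
We now have a test $t_*=(r,i_0,1_Y)$. Since $Z$ has a leg at every test, it has one at
$t_*$; call it $e\colon Z\to Z$.

\smallskip
(iv) \emph{We have $e=1$.} We show that $ei_\alpha=i_\alpha$ by induction on
$\alpha\leqslant\kappa$. For $\alpha=0$, both sides are the leg of $X$ at $t_*$. Limit
steps are immediate. For a successor step, note that $Z_\alpha$ and the cells attached to
it map jointly epically to $Z_{\alpha+1}$. The cell of $(j,h',k)$ becomes
$\phi_r(j,i_\alpha h',k)$ in $Z$, and \eqref{char} at $t_*$ gives
\[
  e\,\phi_r(j,i_\alpha h',k)=\phi_r(j,ei_\alpha h',k)=\phi_r(j,i_\alpha h',k).
\]
So $ei_{\alpha+1}=i_{\alpha+1}$.

\smallskip
Finally, let $t=(g,u,v)$ be any test. By \eqref{leg}, \eqref{char} and $e_ti_0=u$, the pair
$(e_t,v)$ is a morphism $t_*\to t$. If $(a,b)$ is any such morphism, then $b=v$ and
$a=ae=e_t$. So $t_*$ is initial.
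\end{proof}

\section{Free algebras give free systems}\label{S:system}

In this section we deduce Theorem \ref{main} from Proposition \ref{freealg}. Colimits and
smallness play no further part.

\pgph Write $(Rf,Lf,1)$ for the initial test of $f$, and $Kf$ for the domain of the algebra
$Rf$. Initiality says:
\begin{itemize}
\item[(U)] for each algebra $g$ and square $(u,v)\colon f\to g$, there is exactly one
homomorphism $a\colon Rf\to g$ over $v$ whose \emph{restriction} $a\cdot Lf$ is $u$.
\end{itemize}
So $\Jp\to\Ca$ has a left adjoint. It sends $(u,v)\colon f\to g$ to the homomorphism
$K(u,v)\colon Rf\to Rg$ over $v$ with restriction $Lg\cdot u$. The counit at an algebra $g$
is the homomorphism $p_g\colon Rg\to g$ with restriction $1$. We therefore have a
functorial factorisation, a monad $\Rr$ with $\pi_f=p_{Rf}$, and the comparison functor
\[
  \Gamma\colon\Jp\to\Rr\Map,\qquad \Gamma g=(g,p_g).
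\]

\pgph Given algebras $g\colon C\to D$ and $g'\colon D\to E$, let $g'\bullet g$ be the map
$g'g$ with the fillers
\[
  \phi_{g'\bullet g}(j,h,k)=\phi_g\bigl(j,h,\phi_{g'}(j,gh,k)\bigr).
\]
Substitution in this formula shows that the fillers are coherent, and that $\bullet$ is
associative with the identity algebras as units. It also shows that homomorphisms stack: if
$(a,b)\colon g\to g_1$ and $(b,c)\colon g'\to g'_1$ are homomorphisms, then so is
$(a,c)\colon g'\bullet g\to g'_1\bullet g_1$.

Define $\sigma_f\colon Rf\to Rf\bullet RLf$ to be the homomorphism with restriction $LLf$.
Stacking gives the following rule.
\begin{itemize}
\item[(S)] If $b\colon Rf\to g'$ is a homomorphism over $c$, and $a\colon RLf\to g$ is a
homomorphism over $b$, then $a\sigma_f\colon Rf\to g'\bullet g$ is a homomorphism over $c$
with restriction $a\cdot LLf$.
\end{itemize}

\begin{Prop}\label{isnwfs}
These data form a n.w.f.s.\ $(\Ll,\Rr)$.
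\end{Prop}

\begin{proof}
By (U), it suffices to see that the two sides of each of \eqref{nat}--\eqref{dist} are
parallel homomorphisms, over the same map, with the same restriction. Each right-hand side
has the form $a\sigma$, and (S) applies to it as follows; in the last row we use (S) with
$Rf$ in place of $f$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c}
  \text{equation}&\text{source and target}&b&\text{restriction}\\\hline
  \eqref{nat}&Rf\to Rg\bullet RLg\ \text{ over }v&K(u,v)&LLg\cdot u\\
  \eqref{cu1}&Rf\to Rf\bullet 1=Rf&1&Lf\\
  \eqref{cu2}&Rf\to 1\bullet Rf=Rf&Rf&Lf\\
  \eqref{coass}&Rf\to (Rf\bullet RLf)\bullet RLLf&\sigma_f&LLLf\\
  \eqref{dist}&RRf\to Rf\bullet RLf&\pi_f&\sigma_f
\end{array}
\]
In the last row, $(\sigma_f,\pi_f)$ is a square by the second row, the homomorphism $a$ is
the composite $RLRf\to RRLf\to RLf$, and the restriction is
\[
  \pi_{Lf}\,K(\sigma_f,\pi_f)\cdot LLRf=\pi_{Lf}\cdot LRLf\cdot\sigma_f=\sigma_f.
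\]
The left-hand side of \eqref{coass} is a homomorphism into $Rf\bullet(RLf\bullet RLLf)$, by
(S) with $b=1$. The other left-hand sides are identities or composites of homomorphisms.
By the definitions of $K$, $\pi$ and $\sigma$, each has the restriction listed.
\end{proof}

\pgph For $j\in\J$, put $s_j=\phi_{Rj}(j,Lj,1)\colon B_j\to Kj$. Every homomorphism
$a\colon Rj\to g$ over $k$ then satisfies
\begin{equation}\label{generic}
  a\,s_j=\phi_g(j,\,a\cdot Lj,\,k).
\end{equation}

\begin{Prop}\label{algfree}
The assignment $\eta j=(j,s_j)$ is a functor $\J\to\Ll\Map$ over $\Ca$, and it exhibits
$(\Ll,\Rr)$ as algebraically-free on $\J$.
\end{Prop}

\begin{proof}
The first two equations of \eqref{coalg} say that $s_j$ is a filler. For the third,
\eqref{generic} gives
\[
  \sigma_j\,s_j=\phi_{Rj\bullet RLj}(j,LLj,1)=\phi_{RLj}(j,LLj,s_j)=K(1,s_j)\,s_j.
\]
If $(a,b)\colon j'\to j$ comes from $\J$, then
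$K(a,b)\,s_{j'}=\phi_{Rj}(j',Lj\cdot a,b)=s_j\,b$ by \eqref{generic} and \eqref{coh}. So
$\eta$ is a functor.

We show that $\Gamma$ is inverse to $\eta^*$. Both commute with the faithful functors to
$\Ca$, so it suffices to consider objects. For an algebra $g$, equation \eqref{generic}
gives
\begin{equation}\label{recover}
  p_g\,K(h,k)\,s_j=\phi_g(j,h,k),
\end{equation}
which says that $\eta^*\Gamma g=g$. For an $\Rr$-map $(g,p)$, the square $(p,1)$ is a
morphism of $\Rr$-maps $\Gamma Rg=(Rg,\pi_g)\to(g,p)$. Applying $\eta^*$, we see that $p$
is a homomorphism $Rg\to\eta^*(g,p)$. Its restriction is $1$, so it is the counit at
$\eta^*(g,p)$. Thus $\Gamma\eta^*(g,p)=(g,p)$.
\end{proof}

\begin{Prop}\label{isfree}
The functor $\eta$ also exhibits $(\Ll,\Rr)$ as free on $\J$.
\end{Prop}

\begin{proof}
Let $(\Ll',\Rr')$ be a n.w.f.s.\ and $F\colon\J\to\Ll'\Map$ a functor over $\Ca$, with
$Fj=(j,s'_j)$. Regard $R'f$ as the algebra $F^*(R'f,\pi'_f)$, so that
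\[
  \phi_{R'f}(j,h,k)=\pi'_f\,K'(h,k)\,s'_j.
\]
The squares $(K'(u,v),v)$ and $(\pi'_f,1)$ are morphisms of $\Rr'$-maps, and hence
homomorphisms. We claim that $\sigma'_f\colon R'f\to R'f\bullet R'L'f$ is a homomorphism
too. Put $d=\phi_{R'f}(j,h,k)$. Then
\begin{align*}
  \sigma'_f\,d
  &=\pi'_{L'f}\,K'(\sigma'_f,\pi'_f)\,\sigma'_{R'f}\,K'(h,k)\,s'_j
     &&\text{by \eqref{dist}}\\
  &=\pi'_{L'f}\,K'(\sigma'_f,\pi'_f)\,K'(h,K'(h,k))\,K'(1,s'_j)\,s'_j
     &&\text{by \eqref{nat}, \eqref{coalg}}\\
  &=\pi'_{L'f}\,K'(\sigma'_fh,d)\,s'_j\\
  &=\phi_{R'L'f}(j,\sigma'_fh,d)=\phi_{R'f\bullet R'L'f}(j,\sigma'_fh,k)
     &&\text{by \eqref{cu1},}
\end{align*}
as claimed.

\emph{Existence.} Let $\theta_f\colon Rf\to R'f$ be the homomorphism with restriction
$L'f$. Equations \eqref{m1}--\eqref{m3} follow from (U), since in each case both sides are
homomorphisms of the following kind.
\[
\renewcommand{\arraystretch}{1.2}
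\begin{array}{c|l|c}
  \text{equation}&\text{source and target}&\text{restriction}\\\hline
  \eqref{m1}&Rf\to R'g\ \text{ over }v&L'g\cdot u\\
  \eqref{m2}&RRf\to R'f&\theta_f\\
  \eqref{m3}&Rf\to R'f\bullet R'L'f&L'L'f
\end{array}
\]
In the first two rows, both sides are composites of homomorphisms. In the third, we use the
claim on the left, and (S) with $b=\theta_f$ on the right. So $\theta$ is a morphism of
n.w.f.s.'s. By \eqref{generic} and a unit law for $\Rr'$, we have
$\theta_js_j=\pi'_j\,K'(L'j,1)\,s'_j=s'_j$.

\emph{Uniqueness.} Let $\psi$ be any morphism of n.w.f.s.'s with $\psi_js_j=s'_j$ for all
$j$. For each square $(h,k)\colon j\to Rf$, equations \eqref{recover}, \eqref{m2} and
\eqref{m1} give in turn
\begin{align*}
  \psi_f\,\phi_{Rf}(j,h,k)&=\psi_f\,\pi_f\,K(h,k)\,s_j
     =\pi'_f\,\psi_{R'f}\,K(\psi_fh,k)\,s_j\\
  &=\pi'_f\,K'(\psi_fh,k)\,\psi_j\,s_j=\phi_{R'f}(j,\psi_fh,k).
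\end{align*}
So $\psi_f\colon Rf\to R'f$ is a homomorphism with restriction $L'f$, and
$\psi_f=\theta_f$ by (U).
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Comparison with earlier proofs}\label{S:compare}

\pgph The closest earlier proofs are that of Bourke and Garner \cite[Proposition 16]{BG},
for locally presentable $\C$, and that of van den Berg, Bourke and Seip \cite{BBS}, which
treats both kinds of smallness. From them we take the plan of first finding a left adjoint
to $\Jp\to\Ca$.

They find it by identifying $\Jp$ with the category of algebras for a pointed endofunctor,
built from the density comonad of $\J$. They then need the free algebra sequence of this
endofunctor and a theorem that it converges. These come either from Kelly
\cite[Theorems 14.3 and 15.6]{K} or from the algebraic chains of Koubek and Reiterman
\cite{KR}, as adapted in \cite[Appendix A]{B1}. Case $(\dagger)$ requires a separate
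convergence argument, because the connecting maps of the sequence need not be monic.
Cavallo and Sattler \cite{CS} give an example of this, and work under extra hypotheses
which keep the connecting maps in a chosen class.

Section \ref{S:construct} replaces all of this. Its pushouts are Quillen's, and ignore the
morphisms of $\J$. Its successor step is the same at every ordinal. The two smallness
hypotheses are distinguished only in Lemma \ref{quot} and in step (i), and under both the
construction ends at the given $\kappa$.

\pgph Several classical ideas are combined in Section \ref{S:construct}. Identifying terms
which agree in every algebra is Birkhoff's construction of free algebras \cite{Bi}.
Attaching cells while also coequalising pairs is the usual way to generate strong
factorisation systems \cite{Bo}. Case $(\dagger)$ of Lemma \ref{quot} is the standard
factorisation of a large source \cite[\S15]{AHS}; cones of this kind also appear in the
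work of Barr, Kennison and Raphael on free algebras \cite{BKR}. The end of the proof of
Proposition \ref{freealg} is the recognition of an initial object by a cone over the
identity functor \cite[\S X.1]{ML}. What we have not found elsewhere is their combination:
running the small object argument among cones over all tests, and reading off the algebra
structure from \eqref{char}.

\pgph The composition of algebras appears in \cite[Appendix]{G}. Defining $\sigma$ from it,
and checking the axioms by freeness, is the known method of \cite[Theorem 2.24]{R} and
\cite{BG}, and we claim no novelty for Proposition \ref{isnwfs}. That a left adjoint is all
one needs is also known \cite[Theorem 6]{BG}, \cite[Proposition 13]{B2}. Those results go
through Beck's monadicity theorem and the double categories of maps of general n.w.f.s.'s.
In Section \ref{S:system}, monadicity comes instead from the explicit inverse $\eta^*$, and
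freeness from one calculation with $\sigma'$. We never need to compose the $\Rr'$-maps of a
general n.w.f.s.

\pgph By freeness, our n.w.f.s.\ is isomorphic to Garner's. The price of the shorter proof
is that the quotient $\overline Z$, although a small colimit, is specified by quantifying
over all tests. For explicit formulae, or for a predicative treatment, one should still use
the sequences of \cite{G,CS,BBS,vdB}.

\section{Applications}\label{S:app}

We close with two variants which the same proof provides.

\pgph \emph{Weaker smallness.} The cardinal $\kappa$ was chosen only for the sake of step
(i); the other steps work for any limit ordinal. So the conclusion of Theorem \ref{main}
holds for cocomplete $\C$ and small $\J$ as soon as there is a limit ordinal $\kappa$ such
that every map from an $A_j$ to the colimit of a $\kappa$-chain factors through some stage.
This factorisation need not be essentially unique, and nothing is asked of the $B_j$. Given
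a factorisation system $(\E,\M)$ as in the first sentence of $(\dagger)$, it is enough to
ask this for chains whose connecting maps and colimit injections lie in $\M$.

\pgph \emph{Equations between fillers.} Suppose that we are given a set of triples
$(j_1,j_2,j_3)$ of objects of $\J$ with $j_3=j_2j_1$ in $\C$. Call an algebra
\emph{multiplicative} if, for each triple and each square $(h,k)$ out of $j_3$,
\[
  \phi(j_3,h,k)=\phi\bigl(j_2,\phi(j_1,h,kj_2),k\bigr).
\]
This is the condition imposed by a small double category of generators \cite{BG}, and the
existence of free multiplicative algebras is the main step in \cite{BBS}.

To obtain them under the hypotheses of Theorem \ref{main}, repeat Section
\ref{S:construct} using only the multiplicative algebras as tests; these include the
identity algebras. After step (iii), the two sides of the displayed equation for $r$ are
early, and they are indistinguishable by \eqref{char}. So $r$ is multiplicative by (ii).
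Hence $t_*$ is again a test, and the rest of the proof is unchanged.

\end{document}
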